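# Level-sets persistence and sheaves over $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berkouk, Ginot and Oudot identified the level-sets persistence of a real-valued function with its derived pushforward, isometrically. We carry out this comparison for maps to $\mathbb R^n$, where neither side has a barcode. We introduce Mayer–Vietoris systems indexed by families of level sets, and prove that compactly supported constructible sheaves embed in them fully faithfully and isometrically, for every $n$ and every field. Families with $O(n)$ parameters already give the convolution distance up to a factor $3$, and linearly many parameters are necessary. We then determine when families can be dispensed with. In the plane, the cohomology of preimages of rectangles gives the convolution distance up to a factor $3$, which is optimal. In $\mathbb R^3$, even the cohomology of the preimages of all pairs of open sets does not determine the pushforward.

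## 1 Introduction

Persistent homology describes a space $X$ through the way its topology varies along a continuous map $f$. When $f$ takes values in $\mathbb R^n$, this variation can be recorded in two ways. *Level-sets persistence* keeps the (co)homology groups of preimages of regions of $\mathbb R^n$ and the linear maps between them. Such data are compared by an interleaving distance $d_I$. *Sheaf theory*, following Curry [Cu] and Kashiwara–Schapira [KS18], keeps the complex $Rf_*k_X$. Such complexes are compared by the convolution distance $d_C$.

For $n=1$, Berkouk, Ginot and Oudot [BGO] proved that the two descriptions are isometric once level-sets persistence is given its Mayer–Vietoris maps. Their proof decomposes both sides into bars. For $n\ge2$ there are no bars, and a complex is no longer determined by its cohomology sheaves. A recent survey notes that the multiparameter theory of level sets has yet to be fully developed [BBS]. Its basic question is whether the cohomology of level sets still controls the derived pushforward.

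> *We replace the classification of objects by a lifting problem for morphisms, and we let the level sets vary in families.*

A map $y:Y\to\mathbb R^n$ and a radius $r\geq 0$ define a family of thickened level sets, with total space
$$\{(x,v)\in X\times Y:\ \|f(x)-y(v)\|\le r\}.$$
Consider the cohomology of these spaces for $\dim Y\le d$, with coefficients in local systems on $Y$. Together with restrictions, connecting maps and the action of the cohomology of $Y$, it forms what we call a *Mayer–Vietoris system of order $d$*. Every sheaf $F$ defines such a system $\Phi_dF$. Our first result extends the isometry theorem of [BGO] to all dimensions.

**Theorem 1.1.** *Let $F,G$ range over compactly supported constructible sheaves on $\mathbb R^n$, over any field.*

1. *The functor $\Phi_\infty$ is fully faithful, and $d_I(\Phi_\infty F,\Phi_\infty G)=d_C(F,G)$.*
2. *If $d\ge22(n+1)$, then $d_I(\Phi_dF,\Phi_dG)\le d_C(F,G)\le3\,d_I(\Phi_dF,\Phi_dG)$.*
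3. *If $d\le n/2-2$, there exist $F,G$ with $\Phi_dF\cong\Phi_dG$ and $d_C(F,G)>0$.*

In (2), the order depends only on $n$. It does not depend on the dimension of $X$ or on the number of degrees in which the sheaves live.

On the line, neither families nor local systems are needed. The direct generalization of that theory is the *box system* $\Psi F$. It consists of the relative cohomology groups attached to products of intervals, with their restriction and connecting maps. In the plane, it suffices.

**Theorem 1.2.** *For all compactly supported sheaves $F,G$ on $\mathbb R^2$, constructible or not,*
$$d_I(\Psi F,\Psi G)\le d_C(F,G)\le3\,d_I(\Psi F,\Psi G).$$
*There are constructible $F,G$ with $d_I(\Psi F,\Psi G)=1$ and $d_C(F,G)=3$.*

In dimension three it does not suffice, and allowing more subsets of the target does not help.

**Theorem 1.3.** *There are compact semialgebraic sets $X,X'$ and continuous semialgebraic maps $f:X\to\mathbb R^3$, $f':X'\to\mathbb R^3$ with the following properties, over every field.*

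1. *There are isomorphisms $H^*(f^{-1}U,f^{-1}V)\cong H^*(f'^{-1}U,f'^{-1}V)$, for all open $V\subset U\subset\mathbb R^3$, which commute with restrictions, connecting maps and cup products. The box systems of $f$ and $f'$ are isomorphic.*
2. *For every continuous $u:\mathbb R^3\to\mathbb R^2$, one has $d_C(R(uf)_*k,R(uf')_*k)=0$.*
3. *Nevertheless, $d_C(Rf_*k,Rf'_*k)>0$.*

The example embeds in $\mathbb R^n$ for all $n\ge3$. So the best constant comparing $d_C$ with the interleaving distance of box systems is $1$ on the line, $3$ in the plane, and infinite from dimension three on.

### 1.1 Related and future work

For $n=1$, a box system is the bounded part of the relative interlevel set cohomology of Bauer, Botnan and Fluhr [BBF], which builds on [CdSM, CEH]. Bauer and Fluhr [BF] proved that relative interlevel set cohomology is an equivalence on tame sheaves over $\mathbb R$. For general $n$, Berkouk and Petit [BP] bound $d_C$ from below using pushforwards to $\mathbb R$. Theorem 1.3(2) shows that such bounds can all vanish on distinct sheaves, even if pushforwards to the plane are allowed.

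Several of our tools have known ancestors.

- The calculus of morphisms that vanish in cohomology is developed in [Ch].
- The mechanism of Lemma 2.5 was used by Meyer and Nest [MN] to show that filtrated K-theory is incomplete.
- Proposition 3.2 is a form of Manin's identity principle [Ma].
- Lemma 3.1 encodes a sheaf by a squarefree module, as in [Ya].
- Lifting along a sequence, as in Proposition 4.7, appears in work of Lanari and Scoccola [LS].

A completeness statement for Cartan–Eilenberg systems over all finite posets is asserted in [SV, Theorem A]. We do not use it, and it appears to be incompatible with the example of Section 5.

We treat compact supports only, and we do not describe the essential images of our functors. The order $22(n+1)$ is not optimized. The constant $3$ is proved optimal in Theorem 1.2, but not in Theorem 1.1(2).

### 1.2 Notations

- We fix a field $k$ and give $\mathbb R^n$ the sup norm. Open intervals are written $]a,b[$.
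- A *sheaf* is an object of the bounded derived category, and an *ordinary sheaf* is one concentrated in degree $0$. Constructible means $\mathbb R$-constructible. Local systems have finite rank. Our reference for sheaf operations is [KS90].
- We write $\operatorname{Hom}^*(F,G)=\bigoplus_j\operatorname{Hom}(F,G[j])$. For open sets $V\subset U$, we write $H^*(U,V;F)=\operatorname{Hom}^*(k_{U\setminus V},F)$.
- For a sheaf, $[j]$ shifts the degree. For a system, $[\varepsilon]$ shifts the persistence parameter.

## 2 The category of Mayer–Vietoris systems over $\mathbb R^n$

### 2.1 Reminders on the convolution distance

Let $K_\varepsilon$ be the constant sheaf on the closed ball $B_\varepsilon$. The stalk of $K_\varepsilon\star F$ at $x$ is $R\Gamma(x+B_\varepsilon;F)$, and restriction to the centre gives $\tau_\varepsilon:K_\varepsilon\star F\to F$. The functor $K_\varepsilon\star-$ is an autoequivalence which preserves constructibility and compactness of supports. Moreover $K_\varepsilon\star K_{\varepsilon'}\cong K_{\varepsilon+\varepsilon'}$ [KS18].

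For $\alpha:K_\varepsilon\star F\to G$ and $\beta:K_{\varepsilon'}\star G\to H$, put $\beta\cdot\alpha=\beta\circ(K_{\varepsilon'}\star\alpha)$. This product is bilinear and associative. The morphisms $\tau_\varepsilon$ are central, and $\tau_\varepsilon\cdot\tau_{\varepsilon'}=\tau_{\varepsilon+\varepsilon'}$.

An *$\varepsilon$-interleaving* is a pair $\alpha:K_\varepsilon\star F\to G$, $\beta:K_\varepsilon\star G\to F$ with $\beta\cdot\alpha=\tau_{2\varepsilon}$ and $\alpha\cdot\beta=\tau_{2\varepsilon}$. The infimum of such $\varepsilon$ is $d_C(F,G)$.

**Theorem 2.1.**

1. [KS18, Theorem 2.7] *Let $Z$ be a locally closed subset of a Euclidean space, $E$ a sheaf on $Z$, and $f_1,f_2:Z\to\mathbb R^n$ continuous. Then $d_C(Rf_{1*}E,Rf_{2*}E)\le\sup\|f_1-f_2\|$.*
2. [PSW] *Two compactly supported constructible sheaves at convolution distance $0$ are isomorphic.*

### 2.2 Families of level sets

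**Definition 2.2.** A *family* is a tuple $P=(Y,V,y,r,L)$. Here $Y$ is a locally closed subset of some Euclidean space, $V\subset Y$ is open, $y:Y\to\mathbb R^n$ is continuous, $r\ge0$, and $L$ is a local system on $Y$. The *dimension* of $P$ is the covering dimension of $Y$.

For $r'\le r$, a morphism $P'\to P$ consists of a continuous map $a:(Y',V')\to(Y,V)$ with $\|ya-y'\|\le r-r'$, and a morphism $a^{-1}L\to L'$.

We omit the entries of a family that are clear from the context.

**Definition 2.3.** Let $d\in\mathbb N\cup\{\infty\}$. A *Mayer–Vietoris system of order $d$* is a contravariant functor $M$ from families of dimension at most $d$ to graded vector spaces, equipped with:

- natural connecting maps $M^j(V,V')\to M^{j+1}(Y,V)$ for open $V'\subset V\subset Y$, which make the sequence of the triple exact;
- natural, associative and unital products $H^*(Y,V';L')\otimes M(Y,V,L)\to M(Y,V\cup V',L'\otimes L)$.

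It must satisfy excision: $M(Y,V)\to M(U,U\cap V)$ is bijective whenever $U$ is an open set containing $Y\setminus V$. Morphisms of systems are natural transformations that commute with connecting maps and products.

Mayer–Vietoris sequences follow from these axioms in the usual way. The system $M[\varepsilon]$ is obtained by replacing $r$ with $r+\varepsilon$, and decreasing the radius gives $\tau_\varepsilon:M[\varepsilon]\to M$. An $\varepsilon$-interleaving is a pair $\varphi:M[\varepsilon]\to M'$, $\psi:M'[\varepsilon]\to M$ with $\psi\circ\varphi[\varepsilon]=\tau_{2\varepsilon}$ and $\varphi\circ\psi[\varepsilon]=\tau_{2\varepsilon}$. This defines $d_I$.

For a family $P$, let $Y_r=\{(v,x)\in Y\times\mathbb R^n:\|x-y(v)\|\le r\}$, and let $V_r$ be its part over $V$. Write $x:Y_r\to\mathbb R^n$ for the second projection. For a sheaf $F$, set
$$\Phi F(P)=H^*(Y_r,V_r;L\otimes x^{-1}F)\cong H^*\big(Y,V;L\otimes y^{-1}(K_r\star F)\big).\tag{1}$$
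The isomorphism is proper base change. The usual operations on cohomology make this a system of any order $d$, denoted $\Phi_dF$. If $F=Rf_*k_X$ with $X$ compact, proper base change identifies (1) with the groups described in the introduction.

The isomorphism $K_r\star K_\varepsilon\cong K_{r+\varepsilon}$ gives a natural isomorphism
$$\Phi_d(K_\varepsilon\star F)\cong(\Phi_dF)[\varepsilon].\tag{2}$$
It is induced by the projection $\{(v,x,x'):\|x-y(v)\|\le r,\ \|x'-x\|\le\varepsilon\}\to Y_{r+\varepsilon}$, which is proper with nonempty convex fibres. So it commutes with all operations, with $\tau$, and with addition of shifts. In particular $d_I(\Phi_dF,\Phi_dG)\le d_C(F,G)$.

### 2.3 Two lemmas on morphisms that vanish in cohomology

The first lemma is one step of Newton's iteration for an inverse.

**Lemma 2.4.** *Given $\alpha:K_\varepsilon\star F\to G$ and $\beta:K_\varepsilon\star G\to F$, put $u=\tau_{2\varepsilon}-\beta\cdot\alpha$ and $v=\tau_{2\varepsilon}-\alpha\cdot\beta$. If $u\cdot u=0$ and $v\cdot v=0$, then $F$ and $G$ are $3\varepsilon$-interleaved.*

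*Proof.* Let $\beta'=2\tau_{2\varepsilon}\cdot\beta-\beta\cdot\alpha\cdot\beta$. Then $\beta'\cdot\alpha=\tau_{4\varepsilon}-u\cdot u$ and $\alpha\cdot\beta'=\tau_{4\varepsilon}-v\cdot v$. Hence $(\tau_{2\varepsilon}\cdot\alpha,\beta')$ is a $3\varepsilon$-interleaving. ∎

We regard a cohomological functor $h$ as graded, so that it takes distinguished triangles to long exact sequences.

**Lemma 2.5.** *Let $A\xrightarrow{a}B\xrightarrow{b}C$ be morphisms of compactly supported constructible sheaves with $ba\ne0$. Let $F=\operatorname{cone}(ba)[-1]$ and $G=A\oplus C[-1]$.*

1. *One has $d_C(F,G)>0$.*
2. *For each cohomological functor $h$ with $h(a)=0$ and $h(b)=0$, there is an isomorphism $h(F)\cong h(G)$. These isomorphisms commute with all natural transformations between such functors.*

*Proof.* (1) Composition with $ba$ does not kill $\mathrm{id}_A$. The long exact sequence therefore gives $\dim\operatorname{Hom}^*(A,F)<\dim\operatorname{Hom}^*(A,G)<\infty$. Apply Theorem 2.1(2).

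(2) Choose a morphism from the triangle $B[-1]\to F_a\xrightarrow{p}A\xrightarrow{a}B$ to the triangle $C[-1]\xrightarrow{i}F\to A\xrightarrow{ba}C$, with components $b[-1]$, $\mu$, $\mathrm{id}_A$. Consider
$$F\xleftarrow{\ (\mu,i)\ }F_a\oplus C[-1]\xrightarrow{\ p\oplus\mathrm{id}\ }G.$$
The functor $h$ turns both triangles into short exact sequences. So the right arrow becomes surjective, with kernel $h(B[-1])$. Since $h(b)=0$, the left arrow kills this kernel. The resulting map $h(G)\to h(F)$ is bijective by the five lemma. It commutes with natural transformations because the two arrows do not depend on $h$. ∎

## 3 The isometry theorem in arbitrary dimension

### 3.1 Constructible sheaves as summands of pushforwards

Call a sheaf on $\mathbb R^n$ *$m$-geometric* if it is a direct summand of $Rz_*\mathcal L[j]$. Here $Z\subset\mathbb R^m$ is a compact polyhedron, $z:Z\to\mathbb R^n$ is continuous, $\mathcal L$ is a local system on $Z$, and $j\in\mathbb Z$.

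**Lemma 3.1.** *A compactly supported constructible sheaf whose cohomology lies in $a+1$ consecutive degrees is $(2n+2a+3)$-geometric.*

*Proof.* By triangulation [KS90, §§8.1–8.2] and truncation, we may assume that the sheaf is a complex $T^0\to\dots\to T^a$ of ordinary sheaves. These are supported on a finite simplicial complex $\Sigma$ topologically embedded in $\mathbb R^n$, and are constant on its open simplices. Each $T^j$ is given by finite-dimensional spaces $T^j_\sigma$ and maps $T^j_\sigma\to T^j_{\sigma'}$ for $\sigma\le\sigma'$.

For a chain of simplices $c=\{\sigma_0<\dots<\sigma_l\}$, let $\bar c$ be the closed simplex $\overline{\sigma_0}$ and let $T^j_c=T^j_{\sigma_l}$. There is a resolution
$$0\to T^j\to\bigoplus_{|c|=1}k_{\bar c}\otimes T^j_c\to\bigoplus_{|c|=2}k_{\bar c}\otimes T^j_c\to\cdots\tag{3}$$
whose differential inserts a simplex into the chain, with alternating signs. Indeed, the stalk of the resolving complex on an open simplex $\rho$ computes the derived limit of $T^j$ over $\{\sigma\ge\rho\}$, and this poset has a least element.

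We realize (3) inside the cochains of a union of tori. Let $A=\bigoplus_{c\ne\emptyset,\,j}T^j_c$, and define endomorphisms of $A$ as follows.

- For a simplex $\sigma$, the map $x_\sigma$ sends $T^j_c$ to $T^j_{c\cup\{\sigma\}}$ by the structure map if $c\cup\{\sigma\}$ is a chain strictly larger than $c$. It is zero on the other summands.
- For $1\le j\le a$, the map $\xi_j$ is the differential on each $T^{j-1}_c$. It is zero on the other summands.

These maps commute and have square zero. Let $\mathbb T$ be the torus with one circle for each simplex of $\Sigma$. The automorphisms $1+x_\sigma$ and $1+\xi_j$ define a local system $\mathcal L$ on $\mathbb T\times(S^1)^a$. For a chain $e$, let $\mathbb T^e\subset\mathbb T$ be the corresponding coordinate subtorus, and set $\bar\emptyset=|\Sigma|$. Define
$$Z=\Big(\bigcup_e\bar e\times\mathbb T^e\Big)\times(S^1)^a,$$
and let $z:Z\to|\Sigma|\subset\mathbb R^n$ be the projection. Since $\dim\bar e+|e|\le n+1$, the polyhedron $Z$ has dimension at most $n+a+1$. So it embeds in $\mathbb R^{2n+2a+3}$.

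Give each circle one vertex and one edge. The part of $Z$ over the open cell indexed by a chain $e$ and a subset $J\subset\{1,\dots,a\}$ is the product of $\bar e$ with that cell. Filter $Z$ by the dimension of these cells. The proper direct image of the $l$-th layer is concentrated in degree $l$. Hence $Rz_*\mathcal L$ is isomorphic to the cellular complex
$$\bigoplus_{e,J}k_{\bar e}\otimes A\,[-|e|-|J|].$$
With suitable orientations of the circles, its differential is the Koszul differential. It adds $\sigma$ to $e$ while restricting and applying $\pm x_\sigma$, or adds $j$ to $J$ while applying $\pm\xi_j$.

Give the summand $k_{\bar e}\otimes T^j_c$ indexed by $(e,J)$ the weight $(\mathbf 1_c-\mathbf 1_e,\ \mathbf 1_{\{1,\dots,j\}}-\mathbf 1_J)$. The differential preserves weights. In weight zero we have $c=e$ and $J=\{1,\dots,j\}$, and we obtain the total complex of the resolutions (3), shifted by one. Thus $T^\bullet[-1]$ is a direct summand of $Rz_*\mathcal L$. ∎

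### 3.2 From morphisms of systems to morphisms of sheaves

**Proposition 3.2.** *Let $W$ be $m$-geometric, let $G$ be any sheaf, and let $d\ge n+m$.*

1. *A morphism $W\to G$ killed by $\Phi_{n+m}$ is zero.*
2. *For every $\varphi:\Phi_dW\to\Phi_dG$, there is $w:W\to G$ such that $\Phi w=\varphi$ on all families of dimension at most $d-n-m$.*

*Proof.* Both statements pass to direct summands, so let $W=Rz_*\mathcal L[j]$. Extend $\mathcal L$ to an open neighbourhood $O$ of $Z$ in $\mathbb R^m$. Let $\hat Z=\{(z(t),t):t\in Z\}$, and let $\pi:\mathbb R^n\times\mathbb R^m\to\mathbb R^n$ be the projection. Consider the family
$$P_0=\big(\mathbb R^n\times O,\ (\mathbb R^n\times O)\setminus\hat Z,\ \pi,\ 0,\ \mathcal L^*\big),$$
of dimension $n+m$. We have $W=R\pi_!\mathcal L_{\hat Z}[j]$ and $\pi^!=\pi^{-1}[m]$. Adjunction gives a bijection, natural in $G$,
$$\operatorname{Hom}(W,G)\cong(\Phi G)^{m-j}(P_0),\qquad w\mapsto[w].$$
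In particular $[w]=\Phi w\,[\mathrm{id}_W]$, which proves (1).

For (2), fix a family $P=(Y,V,y,0,L)$ of radius zero and a homogeneous class $c\in\Phi W(P)$. We construct an operation $\Theta_c:\Phi G(P_0)\to\Phi G(P)$ such that
$$\Theta_c[w]=\pm\,\Phi w(c)\quad\text{for all }G\text{ and all }w:W\to G,\tag{4}$$
with a sign independent of $G$ and $w$.

Let $Z_Y=\{(v,t)\in Y\times Z:y(v)=z(t)\}$, and let $Z_V$ be its part over $V$. By proper base change, $c$ is a class in $H^*(Z_Y,Z_V;L\otimes\mathcal L)$. Subspaces of metrizable spaces are taut [Br, §II.10]. So $c$ extends to a class $c'\in H^*(U',V';L\otimes\mathcal L)$, for some open pair $(U',V')\supset(Z_Y,Z_V)$ in $Y\times O$.

Put $S=Y\setminus V$ and $Z'=Z_Y\setminus V'$, and choose a closed ball $D\subset\mathbb R^m$ containing $Z$. Then $Z'$ is closed in $Y\times\mathbb R^m$ and contained in $S\times D$. Define $\Theta_c$ by the following steps.

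1. Pull back along $y\times\mathrm{id}:U'\to\mathbb R^n\times O$. This gives a class supported on $Z_Y$.
2. Multiply by $c'$ and contract $\mathcal L\otimes\mathcal L^*\to k$. This gives a class on $U'$ with coefficients in $L$, supported on $Z'$.
3. Extend to $Y\times\mathbb R^m$ by excision, and enlarge the support to $S\times D$.
4. Invert the Thom isomorphism, which is pullback from $Y$ followed by the product with the generator of $H^m(\mathbb R^m,\mathbb R^m\setminus D)$.

To check (4), let $p:Y\times\mathbb R^m\to Y$ be the projection. The class $[w]$ is the morphism $\mathcal L_{\hat Z}[j]\to\pi^!G$ adjoint to $w$. Its pullback is a morphism $\tilde w:\mathcal L_{Z_Y}[j]\to p^!y^{-1}G$. This morphism is adjoint to $y^{-1}w$, because integration along the fibre commutes with base change. Up to a Koszul sign, step 2 takes the image of $c'|_{Z_Y}$ under $\mathrm{id}_L\otimes\tilde w$. Steps 3 and 4 integrate along the fibre. The result is the image of $c$ under $\mathrm{id}_L\otimes y^{-1}w$, which proves (4).

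Each step is a structure map of the system or the inverse of one. Apart from $P_0$, the families involved have dimension at most $\dim Y+m$. So $\varphi$ commutes with $\Theta_c$ when $\dim Y\le d-m$. Define $w$ by $[w]=\varphi[\mathrm{id}_W]$. Applying (4) twice gives
$$\varphi(c)=\pm\,\varphi\,\Theta_c[\mathrm{id}_W]=\pm\,\Theta_c[w]=\Phi w(c).$$

Finally, let $P$ have arbitrary radius $r$. The projection $(Y_r,V_r,x,0,L)\to P$ is a morphism of families which induces an isomorphism on every $\Phi G$. Its source has radius zero and dimension at most $\dim Y+n$. This proves (2). ∎

*Proof of Theorem 1.1(1).* Lemma 3.1 and Proposition 3.2 with $d=\infty$ show that $\Phi_\infty$ is fully faithful. By (2), it induces a bijection between the $\varepsilon$-interleavings of $F,G$ and those of $\Phi_\infty F,\Phi_\infty G$. ∎

**Remark 3.3.** Let $f$ be any continuous map from a compact polyhedron $X$ to $\mathbb R^n$. Then $K_\varepsilon\star Rf_*k$ is the pushforward of the constant sheaf on $X\times B_\varepsilon$, so we may take $\mathcal L=k$ above. For such pushforwards, the isometry therefore holds without constructibility and using constant coefficients only.

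### 3.3 Families of bounded dimension

The dimension used so far grows with the length of the complex. We remove this dependence by cutting the complex into overlapping pieces of bounded length.

**Proposition 3.4.** *Let $F$ be compactly supported and constructible. Put $d_0=3(n+1)$ and let $d\ge22(n+1)$.*

1. *Every $\varphi:\Phi_dF\to\Phi_dG$ agrees, on families of dimension at most $d_0$, with $\Phi\alpha$ for some $\alpha:F\to G$.*
2. *If $\Phi_{d_0}$ kills both $u:F\to G$ and $v:G\to H$, then $vu=0$.*

*Proof.* Represent $F$ by a bounded complex $T^\bullet$ of compactly supported constructible ordinary sheaves, with cocycles $\mathcal Z^j$ and coboundaries $\mathcal B^j$.

(1) Let $a=4(n+1)$ and $m=2n+2a+3=10n+11$. Then $d-n-m\ge n+m\ge d_0$. Consider the subcomplexes
$$W_j=[\,T^{j-a}\to\dots\to T^{j-1}\to\mathcal Z^j\,]\xrightarrow{\ \iota_j\ }T^\bullet .$$
In degree $i$, the complex $W_j$ equals $\mathcal Z^i$ for $j=i$, equals $T^i$ for $i<j\le i+a$, and is zero otherwise. So we have an exact sequence of complexes
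$$0\to\bigoplus_j(W_j\cap W_{j+1})\to\bigoplus_jW_j\to T^\bullet\to0,\tag{5}$$
whose first map is the difference of the two inclusions. By Lemma 3.1, each $W_j$ and each $W_j\cap W_{j+1}$ is $m$-geometric.

Proposition 3.2(2) gives morphisms $w_j:W_j\to G$ that induce $\varphi\circ\Phi\iota_j$ on families of dimension at most $n+m$. By Proposition 3.2(1), $w_j$ and $w_{j+1}$ agree on $W_j\cap W_{j+1}$. The triangle associated with (5) then yields $\alpha:F\to G$ with $\alpha\iota_j=w_j$ for all $j$.

It remains to show that $(\Phi W_j)^j(P)\to(\Phi F)^j(P)$ is onto when $\dim P\le d_0$. The spaces $Y_r$ and $V_r$ have dimension at most $d_0+n$. So the relative cohomology of an ordinary sheaf vanishes above degree $d_0+n+1=a$. Hence $E\mapsto(\Phi E)^j(P)$ vanishes on complexes in degrees $>j$ and on complexes in degrees $<j-a$. The quotient $T^\bullet/W_j$ is an extension of a complex of the first kind by one of the second kind, which gives surjectivity.

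(2) There is a distinguished triangle $\bigoplus_j\mathcal Z^j[-j]\to F\to\bigoplus_j\mathcal B^{j+1}[-j]$. Every summand of its outer terms is $(2n+3)$-geometric, and $n+(2n+3)=d_0$. By Proposition 3.2(1), $u$ vanishes on the first term, so it factors through the third. By the same statement, $v$ kills every morphism from the third term to $G$. ∎

*Proof of Theorem 1.1(2).* Let $(\varphi,\psi)$ be an $\varepsilon$-interleaving of $\Phi_dF$ and $\Phi_dG$. By (2) and Proposition 3.4(1), its restriction to order $d_0$ is induced by morphisms $\alpha:K_\varepsilon\star F\to G$ and $\beta:K_\varepsilon\star G\to F$.

Then $\Phi_{d_0}$ kills $u=\tau_{2\varepsilon}-\beta\cdot\alpha$. By (2), it also kills $K_{2\varepsilon}\star u$. Proposition 3.4(2), applied with source $K_{4\varepsilon}\star F$, gives $u\cdot u=0$. The same holds with $F$ and $G$ exchanged, so Lemma 2.4 gives $d_C(F,G)\le3\varepsilon$. ∎

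*Proof of Theorem 1.1(3).* Let $e:k_{[1,2[}\to k_{[0,1[}[1]$ be the nonzero class of the extension $k_{[0,2[}$. By the Künneth formula, $e^{\boxtimes n}\ne0$. Put $l=\lfloor n/2\rfloor$. Up to sign, $e^{\boxtimes n}$ is the composite of $a=e^{\boxtimes l}\boxtimes\mathrm{id}$ and $b=\mathrm{id}\boxtimes e^{\boxtimes(n-l)}$.

These are morphisms of degree at least $l>d+1$ between constant sheaves on products of intervals $[s,t[$. Convolution by $K_r$ only translates such a sheaf. By (1), its system of order $d$ is therefore concentrated in degrees $0,\dots,d+1$. So $\Phi_d$ kills $a$ and $b$, and Lemma 2.5 applies. ∎

## 4 Box systems and sheaves over the plane

### 4.1 Box systems

Order $\Lambda=\{0,1\}\times\mathbb R$ lexicographically, and put $(i,x)+\varepsilon=(i,x+\varepsilon)$. Define sheaves on $\mathbb R$ by
$$N_{(0,x)}=k_{]-x,\infty[},\qquad N_{(1,x)}=k_{[x,\infty[}.$$
For $p\in\Lambda^n$, let $N_p$ be the external product of the $N_{p_i}$.

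**Lemma 4.1.** *The space $\operatorname{Hom}^*(N_p,N_q)$ is $k$ in degree $0$ if $p\le q$ in the product order, and is zero otherwise. A morphism is determined by its action on the stalks near $(+\infty,\dots,+\infty)$.*

*Proof.* For $n=1$, this follows by evaluating $\operatorname{Hom}^*(k_{]a,\infty[},G)=H^*(]a,\infty[;G)$ and $\operatorname{Hom}^*(k_{[b,\infty[},G)=H^*(\mathbb R,]-\infty,b[;G)$ on the two kinds of half-lines. The Künneth formula gives the general case. ∎

For a pair $u=(p,q)$ with $p<q$ in $\Lambda$, let $C_u=[N_p\to N_q]$, in degrees $0$ and $1$. These pairs correspond bijectively to the nonempty bounded intervals:

| $p$ | $q$ | condition | $C_{p,q}$ |
|---|---|---|---|
| $(0,-a)$ | $(1,b)$ | $a<b$ | $k_{]a,b[}$ |
| $(0,-b)$ | $(1,a)$ | $a\le b$ | $k_{[a,b]}[-1]$ |
| $(1,a)$ | $(1,b)$ | $a<b$ | $k_{[a,b[}$ |
| $(0,-b)$ | $(0,-a)$ | $a<b$ | $k_{]a,b]}[-1]$ |

Let $\mathcal I$ be the graded category of these pairs, with morphisms $\operatorname{Hom}^*(C_u,C_{u'})$. By Lemma 4.1, morphisms are chain maps up to homotopy, so $\mathcal I$ is combinatorial. From $(p,q)$ to $(p',q')$ there is one generator of degree $0$ if $p\le p'<q\le q'$, one generator of degree $1$ if $p'<p\le q'<q$, and nothing otherwise. Two generators compose to the generator of the appropriate degree if it exists, and to zero otherwise.

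In the same way, the sheaves $C_u=C_{u_1}\boxtimes\dots\boxtimes C_{u_n}$ form the category $\mathcal I^{\otimes n}$. We call its objects *boxes*.

**Definition 4.2.** A *box system* is a contravariant graded linear functor $M$ from $\mathcal I^{\otimes n}$ to graded vector spaces such that, in each variable and for all $p<q<r$, the sequence
$$\cdots\to M^j(q,r)\to M^j(p,r)\to M^j(p,q)\to M^{j+1}(q,r)\to\cdots$$
is exact. The box system of a sheaf $F$ is $\Psi F(u)=\operatorname{Hom}^*(C_u,F)$.

Up to a shift of degree, $\Psi(Rf_*k)(u)$ is $H^*(f^{-1}U,f^{-1}V)$, where $U\setminus V$ is the product of intervals attached to $u$.

Put $M[\varepsilon](u)=M(u+\varepsilon)$. On open intervals, this is the thickening used in [BGO]. The canonical chain maps $C_u\to C_{u+\varepsilon}$ give $\tau_\varepsilon:M[\varepsilon]\to M$, and $d_I$ is defined as before.

**Lemma 4.3.** *There are natural isomorphisms $\Psi(K_\varepsilon\star F)\cong(\Psi F)[\varepsilon]$, compatible with $\tau$ and with addition of shifts. Hence $d_I(\Psi F,\Psi G)\le d_C(F,G)$.*

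*Proof.* We have $K_\varepsilon\star N_{p+\varepsilon}\cong N_p$, by [BG, Proposition 3.8] in each variable. Normalize this isomorphism to agree with $\tau_\varepsilon$ near $(+\infty,\dots,+\infty)$. By Lemma 4.1, the normalized isomorphisms commute with the canonical maps and with addition of shifts. They also carry $\tau_\varepsilon$ to the canonical map $N_p\to N_{p+\varepsilon}$.

Convolution keeps each $N_p$ in degree $0$, so it is computed termwise on complexes of such sheaves. This gives $K_\varepsilon\star C_{u+\varepsilon}\cong C_u$, naturally in $u$ and with the same compatibilities. The lemma follows because $K_\varepsilon\star-$ is an equivalence. ∎

### 4.2 Lifting morphisms of box systems

Let $\mathcal A$ be the triangulated category of compactly supported sheaves on $\mathbb R$ whose cohomology is constant on the cells of some finite subdivision. Stalks may have any dimension.

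**Lemma 4.4.** *For $A\in\mathcal A$ and any sheaf $B$ on $\mathbb R$, the map $\operatorname{Hom}(A,B)\to\operatorname{Hom}(\Psi A,\Psi B)$ is bijective.*

*Proof.* The sheaf $A$ is a bounded complex of representations of a finite zigzag quiver [KS90, §8.1]. It is the sum of its shifted cohomology objects, since this category of representations is hereditary. These objects are sums of interval representations, by Gabriel's theorem and its extension to infinite dimension [RT]. So $A$ is a finite sum of sheaves $V_u\otimes C_u$, with $V_u$ a graded vector space. Since $\Psi(V_u\otimes C_u)=V_u\otimes\mathcal I(-,u)$, the claim is Yoneda's lemma. ∎

Call a sheaf on $\mathbb R^2$ *rectilinear* if it lies in the triangulated category generated by the sheaves $A\boxtimes N_q$, with $A\in\mathcal A$ and $q\in\Lambda$. This class is stable under $K_\varepsilon\star-$. By filtering by cells, it contains every compactly supported sheaf whose cohomology is constant on the cells of a finite grid.

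**Lemma 4.5.** *For every $\delta>0$, each compactly supported sheaf $F$ on $\mathbb R^2$ is within convolution distance $\delta$ of a compactly supported rectilinear sheaf.*

*Proof.* Let $Z=\bigcup_QQ\times Q$, where $Q$ runs over the closed squares of a grid of mesh $\delta$. The projections $p_1,p_2:Z\to\mathbb R^2$ are proper, their fibres are closed rectangles, and $\|p_1-p_2\|\le\delta$. So $Rp_{2*}p_2^{-1}F\cong F$, and Theorem 2.1(1) puts $F'=Rp_{1*}p_2^{-1}F$ within $\delta$ of $F$. Over each open cell of the grid, the fibre of $p_1$ is a fixed rectangle. By proper base change, $F'$ is constant on that cell. ∎

For a sheaf $F$ on $\mathbb R^2$ and $q\in\Lambda$, let $F_q=R\mathrm{pr}_{1*}R\mathcal Hom(\mathrm{pr}_2^{-1}N_q,F)$. It is contravariant in $q$, and $\operatorname{Hom}(A\boxtimes N_q,F)=\operatorname{Hom}(A,F_q)$. For $A\in\mathcal A$, Lemma 4.1 and the Künneth formula give
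$$(A\boxtimes N_{q'})_q=A\ \text{ if }q\le q',\qquad(A\boxtimes N_{q'})_q=0\ \text{ otherwise}.\tag{6}$$

**Lemma 4.6.** *Let $F$ be rectilinear, built using $q_1<\dots<q_m$. Then every $F_q$ lies in $\mathcal A$, and $F_q=0$ for $q>q_m$. If $j$ is least with $q\le q_j$, then $F_{q_j}\to F_q$ is an isomorphism. Moreover, there is a distinguished triangle*
$$\bigoplus_{i<m}F_{q_{i+1}}\boxtimes N_{q_i}\xrightarrow{\ \partial\ }\bigoplus_{i\le m}F_{q_i}\boxtimes N_{q_i}\xrightarrow{\ \mathrm{ev}\ }F\xrightarrow{+1}\tag{7}$$
*where $\partial$ is the difference of the maps induced by $F_{q_{i+1}}\to F_{q_i}$ and by $N_{q_i}\to N_{q_{i+1}}$.*

*Proof.* The first three claims hold for the generators by (6), and they pass to cones.

Since $\mathrm{ev}\circ\partial=0$, evaluation extends to a morphism $\operatorname{cone}(\partial)\to F$. Let $E$ be its cone. Applying $(-)_{q_j}$ to $\partial$ and $\mathrm{ev}$ gives
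$$\bigoplus_{j\le i<m}F_{q_{i+1}}\to\bigoplus_{j\le i\le m}F_{q_i}\to F_{q_j},$$
which is a split short exact sequence. So $E_{q_j}=0$ for all $j$. Thus $E$ receives no nonzero morphism from any $A\boxtimes N_{q_j}$. Since $E$ is built from these objects, $E=0$. ∎

Fix $R>0$, and consider sheaves $G$ supported in $[-R,R]^2$. Call a box $(u,(q,r))$ *tall* if $r=(1,y)$ with $y>R$. Shifts by $\varepsilon\ge0$ preserve tall boxes. For such $r$ we have $G_r=0$, so the map $C_{q,r}\to N_q$ induces
$$\Psi(G_q)(u)=\operatorname{Hom}^*(C_u\boxtimes N_q,G)\cong\Psi G\,(u,(q,r)).\tag{8}$$

**Proposition 4.7.** *Let $F,G,H$ be supported in $[-R,R]^2$, with $F$ rectilinear.*

1. *Every $\varphi:\Psi F\to\Psi G$ agrees on tall boxes with $\Psi\alpha$ for some $\alpha:F\to G$.*
2. *If two morphisms $F\to G\to H$ both vanish on tall boxes, their composite is zero.*

*Proof.* (1) By (8), $\varphi$ gives morphisms $\varphi_q:\Psi(F_q)\to\Psi(G_q)$. They are independent of $r$ and natural in $q$, because $\varphi$ is natural. By Lemma 4.4, $\varphi_q$ is induced by a unique $\alpha_q:F_q\to G_q$. By uniqueness, the $\alpha_q$ are natural in $q$.

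The sum of the adjoint morphisms $F_{q_i}\boxtimes N_{q_i}\to G$ therefore kills $\partial$. By (7), it factors through some $\alpha:F\to G$, and this $\alpha$ induces $\alpha_{q_i}$ on $F_{q_i}$. By Lemma 4.6 and naturality, it induces $\alpha_q$ for every $q$.

(2) The first two terms of (7) are direct sums of shifts of sheaves $C_u\boxtimes N_q$. By (8), a morphism that vanishes on tall boxes kills every morphism from such a sum. So $F\to G$ kills $\mathrm{ev}$ and factors through the shift of the first term of (7). The morphism $G\to H$ then kills it. ∎

*Proof of the inequalities in Theorem 1.2.* The first inequality is Lemma 4.3. For the second, Lemmas 4.3 and 4.5 and the triangle inequality allow us to assume that $F$ and $G$ are rectilinear.

Let $(\varphi,\psi)$ be an $\varepsilon$-interleaving of $\Psi F$ and $\Psi G$. Choose $R$ so that $K_c\star F$ and $K_c\star G$ are supported in $[-R,R]^2$ for $0\le c\le4\varepsilon$. Lift $\varphi,\psi$ to $\alpha,\beta$ by Proposition 4.7(1). Since shifts preserve tall boxes, both $u=\tau_{2\varepsilon}-\beta\cdot\alpha$ and $K_{2\varepsilon}\star u$ vanish on tall boxes. Proposition 4.7(2) gives $u\cdot u=0$. The same holds with $F$ and $G$ exchanged, and Lemma 2.4 concludes. ∎

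### 4.3 Optimality of the constant

Let $L$ be the local system on $\mathbb R^2\setminus\{0\}$ whose monodromy is the companion matrix of $t^2-t+1$. Since $1$ is not an eigenvalue, $L$ has no cohomology on a circle around the origin. Fix a nonzero class $\kappa\in H^1(\mathbb R^2\setminus\{0\};\mathcal End\,L)$. It exists because $H^1$ and $H^0$ have the same dimension.

Let $\rho(x)=\|x\|-100$. For an interval $I=[a,b]$, write $L_I=L_{a,b}$ for the restriction of $L$ to the square annulus $\rho^{-1}(I)$, extended by zero. All intervals below lie in $[-20,20]$.

**Lemma 4.8.**

1. *One has $K_c\star L_{a,b}\cong L_{a-c,b+c}$, compatibly with restriction maps, and $\tau_c$ is the restriction map.*
2. *If $J\setminus I$ is a nonempty interval, then $\operatorname{Hom}^*(L_I,L_J)=0$.*
3. *The functor $\Psi$ kills every morphism $L_I\to L_I[1]$.*

*Proof.* (1) A ball of radius $c$ cannot meet opposite sides of the annulus. So their intersection is empty, convex, or a union of two convex sets that meet. When it is nonempty, restricting sections of $L$ from the ball to it is an isomorphism in cohomology. This identifies $K_c\star L_{a,b}$ with the restriction of $L$ to $\rho^{-1}[a-c,b+c]$, with the stated compatibilities.

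(2) The group is $H^*(\rho^{-1}J,\rho^{-1}(J\setminus I);\mathcal End\,L)$, and the inclusion of this pair is a homotopy equivalence.

(3) By (1) and Lemma 4.3, we may assume that $I$ is a point, so that $S=\rho^{-1}(I)$ is a circle. For a product of intervals $Z$, we have $\operatorname{Hom}^*(k_Z,L_I)=\operatorname{Hom}^*_S(k_{Z\cap S},L)$. This is zero if $Z\supset S$. Otherwise it can be computed on an open arc containing $Z\cap S$, where every morphism $L\to L[1]$ vanishes. ∎

Write $\mathrm{res}$ for restriction maps, and define
$$F=\operatorname{cone}\Big(L_{0,0}\oplus L_{-2,0}[1]\oplus L_{0,2}[1]\xrightarrow{(\kappa,\ \mathrm{res},\ -\mathrm{res})}L_{0,0}[1]\Big)[-1],\qquad G=L_{1,1}\oplus L_{-1,3}[1].$$
The nonzero cohomology sheaves of $F$ are $H^0F=L_{0,0}$ and $H^{-1}F=L_{-2,2}$.

**Proposition 4.9.** *One has $d_I(\Psi F,\Psi G)=1$ and $d_C(F,G)=3$.*

*Proof.* Since $d_C\le3d_I$, it suffices to prove $d_I\le1$ and $d_C\ge3$.

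*The bound $d_I\le1$.* Let $E,E'$ have cohomology in degrees $-1$ and $0$. Their truncation triangles give two facts. If $\operatorname{Hom}(H^0E,H^{-1}E'[2])=0$, then any pair of maps between their cohomology sheaves is induced by a morphism $E\to E'$. A morphism that is zero on cohomology sheaves factors through a morphism $H^0E\to H^{-1}E'[1]$.

By Lemma 4.8(2), $\operatorname{Hom}^*(L_{-1,1},L_{-1,3})$ and $\operatorname{Hom}^*(L_{0,2},L_{-2,2})$ vanish. So there are $\alpha:K_1\star F\to G$ and $\beta:K_1\star G\to F$ which induce the restriction maps on cohomology sheaves. Then $\tau_2-\beta\cdot\alpha$ factors through a morphism $L_{-2,2}\to L_{-2,2}[1]$. Likewise, $\tau_2-\alpha\cdot\beta$ factors through a morphism $L_{-1,3}\to L_{-1,3}[1]$. By Lemma 4.8(3), $(\Psi\alpha,\Psi\beta)$ is a $1$-interleaving.

*The bound $d_C\ge3$.* The morphism $(\mathrm{res},-\kappa,0)$ from $L_{-2,0}$ to the direct sum defining $F$ lifts to $\iota:L_{-2,0}\to F$. Let $\pi:F\to L_{-2,0}[1]$ be the second component, so that $\pi\iota=-\kappa$.

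Suppose that $(\alpha,\beta)$ is a $c$-interleaving with $c<3$. Then
$$(\pi\cdot\beta)\cdot(\alpha\cdot\iota)=-\kappa\cdot\tau_{2c}.$$
The right side is nonzero, because it restricts to $-\kappa$ on $\rho^{-1}[-2,0]$. The two factors on the left are
$$\alpha\cdot\iota:\ L_{-2-c,c}\to L_{1,1}\oplus L_{-1,3}[1],\qquad\pi\cdot\beta:\ L_{1-c,1+c}\oplus L_{-1-c,3+c}[1]\to L_{-2,0}[1].$$
Since $c<3$, Lemma 4.8(2) shows that the second component of $\alpha\cdot\iota$ and the first component of $\pi\cdot\beta$ vanish. So their product is zero, a contradiction. ∎

This completes the proof of Theorem 1.2.

## 5 A detailed example in $\mathbb R^3$

Let $T\subset\mathbb R^3$ be a semialgebraic torus. We construct two morphisms of sheaves on $T$ that vanish on every pair of open sets but have a nonzero composite. We then realize the resulting sheaves by maps.

### 5.1 A local system attached to a cusp

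Let $s,t$ generate $\pi_1T$, and put $x=s-1$ and $y=t-1$. Let $L$ be the local system on $T$ with monodromy module
$$Q=k[s^{\pm1},t^{\pm1}]/(y^2-x^3,\ x^6)=k[x,y]/(y^2-x^3,\ x^6).$$
The monomials $x^iy^j$ with $0\le i\le5$ and $0\le j\le1$ form a basis of $Q$. The same formula defines an integral form $Q_{\mathbb Z}\cong\mathbb Z^{12}$, and an integral local system $L_{\mathbb Z}$.

Since $T$ is aspherical, $\operatorname{Hom}^*(L,L)=\operatorname{Ext}^*_{k[\pi_1T]}(Q,Q)$. The Koszul complex of the regular sequence $(y^2-x^3,x^6)$ resolves $Q$. Its two contraction operators define $e_1,e_2\in\operatorname{Ext}^1(Q,Q)$, and their product generates $\operatorname{Ext}^2(Q,Q)\cong Q$. Hence
$$\xi=(xy\,e_2)(xy\,e_1)=x^5e_2e_1\ne0.\tag{9}$$
The class $\xi$ is defined over $\mathbb Z$, and it is nonzero over every field.

**Lemma 5.1.** *If $\gamma=s^at^b$ with $\gcd(a,b)=1$, then $xy\in(\gamma-1)Q$.*

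*Proof.* We have $\gamma-1\equiv ax+by$ modulo $(x,y)^2$, and $(a,b)\ne(0,0)$ in $k^2$. So the maximal ideal of the local ring $Q/(\gamma-1)$ is generated by $x$ or by $y$. We compute in this ring.

If $y$ generates it, write $x=cy$. Then $y^2=c^3y^3$ forces $y^2=0$, so $xy=0$. Otherwise $y=cx^2$. Then $x^3=c^2x^4$ forces $x^3=0$, so again $xy=0$. ∎

**Proposition 5.2.** *Let $e\in\operatorname{Hom}(L,L[1])$. For all open sets $V\subset U\subset T$, the morphism $xy\,e$ acts as zero on $H^*(U,V;L)$.*

*Proof.* We first show that $xy\,e:H^0(O;L)\to H^1(O;L)$ is zero for every open set $O$. We may assume that $O$ is connected.

If $\pi_1O\to\pi_1T$ is trivial, the extension of local systems classified by $e$ splits on $O$, so $e$ acts as zero. Otherwise $O$ contains a polygonal loop that is nonzero in $H_1(T;\mathbb Z)$. The image of this loop is a finite graph, and some simple cycle of that graph is also nonzero in $H_1(T;\mathbb Z)$. The class $\gamma$ of an essential simple closed curve on the torus is primitive. Sections over $O$ are fixed by $\gamma$, so $xy$ kills them by Lemma 5.1. Since $xy$ commutes with $e$, the claim follows. The same argument applies to $L^*$ and the transpose of $xy\,e$.

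Now let $Z=U\setminus V$. Verdier duality gives
$$H^j(U,V;L)\cong H_c^{2-j}(Z;L^*)^*,$$
so only the degrees $j=0,1,2$ occur.

A class of degree $0$ is a section supported on the union $O$ of those components of $U$ that miss $V$. The group $H^*(O;L)$ is a natural direct summand of $H^*(U,V;L)$. So $xy\,e$ kills the class.

The map from degree $1$ to degree $2$ is dual to the map $H^0_c(Z;L^*)\to H^1_c(Z;L^*)$ induced by the transpose of $xy\,e$. A compactly supported section of $L^*|_Z$ has a support $Z_0$ which is compact and open in $Z$. So $H^*(Z_0;L^*)$ is a natural direct summand of $H^*_c(Z;L^*)$. The section extends from $Z_0$ to an open neighbourhood in $T$, where it is killed by the first step. ∎

### 5.2 Realization by continuous maps

Let $W$ be a wedge of twelve $3$-spheres, and identify $H^3(W;\mathbb Z)$ with $Q_{\mathbb Z}$. By the Hurewicz theorem, pointed homotopy classes of self-maps of $W$ correspond to endomorphisms of the abelian group $Q_{\mathbb Z}$. Choose pointed maps $\mathbf s,\mathbf t$ inducing $s,t$, and a pointed homotopy from $\mathbf{st}$ to $\mathbf{ts}$.

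*A space over $T$ with monodromy $Q$.* Let $E_1$ be obtained from $W\times[0,2]$ by identifying $(w,2)$ with $(\mathbf sw,0)$ and collapsing $\{*\}\times[1,2]$. Map it to $\mathbb R/\mathbb Z$ by $(w,v)\mapsto\min(v,1)$. The fibre over $0$ is the reduced mapping cylinder of $\mathbf s$, and every other fibre is $W$.

Define a fibre-preserving self-map $\theta$ of $E_1$ as follows. For $v\le1$, put $\theta(w,v)=(\mathbf tw,v)$. As $v$ runs from $1$ to $2$, let $\theta(w,v)$ first slide from $(\mathbf tw,1)$ to $(\mathbf tw,2)=(\mathbf{st}w,0)$, and then follow the chosen homotopy to $(\mathbf{ts}w,0)$.

The mapping torus $E$ of $\theta$ has a proper map $p:E\to T$, with a section given by the base points. Both gluing maps are homotopy equivalences on every fibre. By proper base change, the cohomology sheaves of $Rp_*k$ are locally constant. With suitable orientations of the two circles,
$$Rp_*k\cong k_T\oplus L[-3].$$

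*A fibrewise map inducing $\xi$.* Let $D\subset T$ be a closed disc over which $E=D\times W$. Let $c:T\to S^2$ be a map of degree one which sends the complement of the interior $\mathring D$ to the base point. For a pointed map $\mu:W\to W$, define a map to the fibrewise double suspension,
$$h_\mu:E\to S^2\wedge_TE.$$
Over $D$ it is $(z,w)\mapsto c(z)\wedge(z,\mu w)$, and elsewhere it is the base section.

On reduced pushforwards, $h_\mu$ induces a morphism $L[-5]\to L[-3]$, that is, a class in $H^2(T;\mathcal End\,L)$. Since $h_\mu$ is the base section outside $\mathring D$, this class comes from $H^2_c(\mathring D;\mathcal End\,L)=\operatorname{End}_k(Q)$. There it is the map induced on $H^5$ by $c\wedge\mu:(D/\partial D)\wedge W\to S^2\wedge W$, namely $\pm\mu^*$.

The map $H^2_c(\mathring D;\mathcal End\,L_{\mathbb Z})\to H^2(T;\mathcal End\,L_{\mathbb Z})$ is onto, because $T\setminus\mathring D$ deformation retracts onto a graph. So we can choose $\mu$, independently of $k$, such that $h_\mu$ induces $\xi$.

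Let $f:X\to T$ be the fibrewise reduced mapping cone of $h_\mu$. Let $f':X'\to T$ be the same construction with $\mu$ constant. All maps and homotopies above can be chosen semialgebraic, so $X$ and $X'$ are compact semialgebraic sets [vdD, Chapter 10]. Viewing $f$ and $f'$ as maps to $\mathbb R^3$, we obtain
$$Rf_*k\cong k_T\oplus\operatorname{cone}\big(\xi:L[-5]\to L[-3]\big)[-1],\qquad Rf'_*k\cong k_T\oplus L[-5]\oplus L[-4].\tag{10}$$

*Proof of Theorem 1.3.* Apply Lemma 2.5 to
$$k_T\oplus L[-5]\xrightarrow{\ (0,\ xy\,e_1)\ }L[-4]\xrightarrow{\ xy\,e_2\ }L[-3].$$
The composite is nonzero by (9), and the two sheaves of the lemma are those in (10). This proves (3).

By Proposition 5.2, every functor $H^*(U,V;-)$ with $V\subset U$ open in $\mathbb R^3$ kills both arrows. Lemma 2.5 gives the isomorphisms in (1), and they are the identity on the summand coming from $k_T$. They commute with every natural operation. This covers restrictions, connecting maps, the structure maps of box systems, and products with classes pulled back from open pairs in $T$.

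It remains to consider the product of two classes that vanish on the base section. By (10), nonzero classes of this kind lie in degrees $4$ to $7$. Their product also vanishes on the section and has degree at least $8$, so it is zero. This proves (1).

For (2), note that $H^*(U,V;Ru_*-)=H^*(u^{-1}U,u^{-1}V;-)$ for open $V\subset U\subset\mathbb R^2$. These functors also kill both arrows. So $R(uf)_*k$ and $R(uf')_*k$ have isomorphic box systems. By Theorem 1.2, their convolution distance is zero. ∎
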